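\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{A short proof of Ackermannian distortion in hydra groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of Dison and Riley's theorem that the $k$--th hydra group has a rank--$k$ free subgroup whose distortion is equivalent to the $k$--th Ackermann function. Treating the group as an iterated HNN extension whose stable letters generate the subgroup, we obtain the upper bound from Britton's Lemma and one recursive inequality. The constants in our bounds do not depend on $k$.

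\medskip

\noindent {\footnotesize \textbf{2020 Mathematics Subject Classification: 20F65, 20E06, 20F67} \\ \emph{Key words and phrases:} hydra, subgroup distortion, free--by--cyclic group, HNN extension}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hercules and Ackermann}

In the game with which Dison and Riley open \cite{DR}, the part of the hydra is played by a positive word on $a_1, a_2, \ldots$. At each turn Hercules deletes the leftmost letter, and the rest of the word regrows according to the substitution
$$\theta(a_1) \ = \ a_1, \qquad \theta(a_i) \ = \ a_i a_{i-1} \quad (i>1).$$
Here is a game lasting seven turns:
\begin{equation} \label{game}
a_2a_1a_2a_1^2 \ \to \ a_1a_2a_1^3 \ \to \ a_2a_1^4 \ \to \ a_1^4 \ \to \ a_1^3 \ \to \ a_1^2 \ \to \ a_1 \ \to \ \varepsilon.
\end{equation}
They show that every game ends at the empty word $\varepsilon$, and that the duration of the game against $a_k^n$ grows like $A_k(n)$. These are \emph{Ackermann's functions} $A_k : \N \to \N$, given for $k \geq 1$ and $n \geq 0$ by
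$$A_1(n) \ = \ 2n, \qquad A_{k+1}(0) \ = \ 1, \qquad A_{k+1}(n+1) \ = \ A_k(A_{k+1}(n)).$$
Thus $A_2(n)=2^n$, and $A_3(n)$ is a tower of $n$ twos.

\subsection{Distortion in hydra groups} \label{the groups}

If $H \leq G$ are groups with chosen finite generating sets, then the \emph{distortion} $\Dist^G_H(n)$ is the greatest word length in $H$ attained by an element of $H$ whose word length in $G$ is at most $n$. Write $f \preceq g$ if some constant $C>0$ satisfies $f(n) \leq Cg(Cn+C)+Cn+C$ for all $n$, and write $f \simeq g$ if $f \preceq g \preceq f$. A change of generating sets preserves the $\simeq$--class of $\Dist^G_H$.

The game is encoded in the \emph{hydra groups} and their subgroups
\begin{align*}
G_k \ &:= \ \langle \, a_1, \ldots, a_k, t \ \mid \ t^{-1}a_it = a_ia_{i-1} \ \ (1 \leq i \leq k) \, \rangle, \\
H_k \ &:= \ \langle a_1t, \ldots, a_kt \rangle,
\end{align*}
where $a_0$ stands for the identity. Our purpose is to give a short proof of the main theorem of \cite{DR}.

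\begin{thm}[Dison--Riley] \label{main}
Let $k \geq 1$. The group $G_k$
\begin{itemize}
\item is free--by--cyclic,
\item has a one--relator presentation,
\item is $\textup{CAT}(0)$,
\item is biautomatic, and
\item has the rapid decay property.
\end{itemize}
Its subgroup $H_k$ is free of rank $k$, and $\Dist^{G_k}_{H_k} \simeq A_k$.
\end{thm}

More precisely, with the generators $a_1t, \ldots, a_kt$ for $H_k$, and these together with $t$ for $G_k$, we will show that for all $k,n \geq 1$,
\begin{equation} \label{explicit}
A_k(n) \ \leq \ \Dist^{G_k}_{H_k}(6n+3) \qquad \text{and} \qquad \Dist^{G_k}_{H_k}(n) \ \leq \ A_k(25n).
\end{equation}

We can dispose of the five listed properties at once, following \cite{DR} and supplying the check of the link condition. The substitution $\theta$ acts on $F(a_1, \ldots, a_k)$ as a product of Nielsen automorphisms, so $G_k = F(a_1, \ldots, a_k) \rtimes_{\theta} \Z$. On the generators $\alpha_i := t^{-i-1}a_it^i$, for $0 \leq i \leq k$, the presentation becomes
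\begin{equation} \label{squares}
G_k \ = \ \langle \, \alpha_0, \ldots, \alpha_k \ \mid \ \alpha_0\alpha_i = \alpha_i\alpha_{i-1} \ \ (1 \leq i \leq k) \, \rangle.
\end{equation}
The relations with $i \geq 2$ serve to eliminate $\alpha_1, \ldots, \alpha_{k-1}$, after which one relation remains.

Build the presentation complex of \eqref{squares} from unit Euclidean squares. In the link of its vertex, let $\alpha_i^+$ and $\alpha_i^-$ be the initial and terminal ends of the edge $\alpha_i$. The corners of the $i$--th square join $\alpha_i^+$ to $\alpha_0^{+}$ and $\alpha_0^-$, and join $\alpha_i^-$ to $\alpha_{i-1}^{+}$ and $\alpha_{i-1}^-$. So on any embedded cycle in the link, a vertex of greatest subscript has neighbours $\alpha_j^+$ and $\alpha_j^-$ for some $j$. These are distinct and non--adjacent, so the cycle has at least four edges. By the link condition \cite[Chapter~II.5]{BrH}, the universal cover is a $\textup{CAT}(0)$ square complex. A group that acts freely and cocompactly on a $\textup{CAT}(0)$ cube complex is biautomatic by Niblo and Reeves \cite{NR}, and has the rapid decay property by Chatterji and Ruane \cite{CR}.

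What remains are the assertions about $H_k$. For these, the only result we will quote is Britton's Lemma.

\subsection{Earlier work}

The long part of \cite{DR}, its Sections~6--8, is the upper bound on distortion. There, an element is put in free--by--cyclic normal form and cut into \emph{pieces}, and a power of $t$ is carried through the pieces from left to right. Four families of functions record the cost, and a case analysis shows that the words created on the way cancel enough to keep lengths from growing. Dison, Einstein and Riley \cite{DER} refined the study of pieces into a polynomial--time solution to the membership problem for $H_k$. Brady, Dison and Riley \cite{BDR} extended freeness and the lower bound to hyperbolic relatives of $G_k$, but left the upper bound aside, remarking on how technical its proof is. Recently Nguyen \cite{Nguyen} determined the distortion of all finitely generated subgroups of free--by--cyclic groups with linearly growing monodromy, which recovers the case $k=2$. For higher polynomial growth, Nguyen proposes inducting along the known hierarchy of splittings over cyclic subgroups.

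We use such a hierarchy, choosing the generators $a_it$ of $H_k$ as its stable letters. Reduced words on these generators turn out to be reduced in the sense of HNN extensions, so Britton's Lemma does the job of the pieces. The main saving is that we need no estimates on cancellation. We remove the letters $(a_kt)^{\pm 1}$ from a word one at a time, and allow each removal to inflate the length of the whole word by a function comparable to $A_{k-1}$. A word of length $n$ has at most $n$ such letters, and $n$ iterations of $A_{k-1}$ amount only to $A_k$.

Several ideas below are borrowed. From \cite{DR} we take the set $H_k\langle t \rangle$ and the plan of working from left to right. Our Lemma~\ref{battle} is a version of their Lemma~5.1, the conjugation in Section~\ref{lower} is from their Proposition~5.2, and the contrast between positive and negative exponents in Section~\ref{freeness} has a counterpart in their Lemma~7.3. Proving freeness by inducting on statement (i) of Proposition~\ref{free} and examining a cancelling pair of highest letters is the method of \cite{BDR}. Pueschel \cite{Pueschel} argues similarly, with corridors, for some subgroups of $G_2$.

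\subsection{The organisation of the article}

Section~\ref{Ackermann} records the three facts we need about Ackermann's functions, and Section~\ref{HNN} sets up the HNN extensions. We prove that $H_k$ is free in Section~\ref{freeness}. The two bounds in \eqref{explicit} are the subjects of Sections~\ref{lower} and~\ref{upper}.

A word on a set of letters may involve their inverses, and is \emph{positive} if it does not. \emph{Reduced} always means freely reduced. We write $\ell(w)$ for the number of letters in $w$, and $f^{(m)}$ for the $m$--fold iterate of a function $f$.

\section{Ackermann's functions} \label{Ackermann}

\begin{lemma} \label{A facts}
For every $k \geq 1$, the function $A_k$ is increasing, and for all $m,n \geq 0$,
$$A_k(n) \ \geq \ 2n \qquad \text{and} \qquad A_k^{(m)}(A_{k+1}(n)) \ = \ A_{k+1}(m+n).$$
\end{lemma}

\begin{proof}
The equality is the defining recursion applied $m$ times. The other two claims hold for $A_1$. If they hold for $A_k$, then $A_{k+1}(n+1) \geq 2A_{k+1}(n)$. As $A_{k+1}(0)=1$, it follows that $A_{k+1}$ is increasing and $A_{k+1}(n) \geq 2^n \geq 2n$.
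\end{proof}

\section{\texorpdfstring{The groups $G_k$ as HNN extensions}{The groups Gk as HNN extensions}} \label{HNN}

From now on we use the generators $s := t^{-1}$ and $b_i := a_it$, so that $H_k = \langle b_1, \ldots, b_k \rangle$. Define words
$$c_0 \ := \ s, \qquad c_i \ := \ sb_is \quad (i \geq 1).$$
Then $c_i$ represents $t^{-1}a_i$ for all $i \geq 0$. So $sb_i = t^{-1}a_it$ and $b_ic_{i-1} = a_ia_{i-1}$, and
$$G_k \ = \ \langle \, s, b_1, \ldots, b_k \ \mid \ sb_i = b_ic_{i-1} \ \ (1 \leq i \leq k) \, \rangle.$$
In particular, $G_1$ is free abelian on $s$ and $b_1$, and for all $m \in \Z$,
\begin{gather}
c_1^m \ = \ b_1^ms^{2m}, \label{base} \\
s^mb_k \ = \ b_kc_{k-1}^m, \qquad c_{k-1}^mb_k^{-1} \ = \ b_k^{-1}s^m. \label{pass}
\end{gather}

There is a homomorphism $\chi : G_k \to \Z$ with $\chi(s)=1$ and $\chi(b_i)=-1$. It sends every $c_i$ to $1$, so the $c_i$ have infinite order. Hence, for $k \geq 2$, the group $G_k$ is an HNN extension of $G_{k-1}$ in which the stable letter $b_k$ conjugates $\langle s \rangle$ to $\langle c_{k-1} \rangle$.

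For a word $w$ on $s, b_1, \ldots, b_k$, let $\ell_k(w)$ be the number of letters $b_k^{\pm 1}$ in $w$. A \emph{pinch} in $w$ is a subword
$$b_k^{-1}vb_k \ \text{ with } v \in \langle s \rangle, \qquad \text{or} \qquad b_kvb_k^{-1} \ \text{ with } v \in \langle c_{k-1} \rangle,$$
where $\ell_k(v)=0$ and membership is meant in $G_{k-1}$. Britton's Lemma \cite[Chapter~IV.2]{LS} says that \emph{$G_{k-1}$ embeds in $G_k$, and every word $w$ with $\ell_k(w)>0$ that represents an element of $G_{k-1}$ contains a pinch}. We will use these standard consequences.

\begin{lemma} \label{Britton}
Suppose $k \geq 2$, and $w$ and $w'$ are words representing the same element of $G_k$.
\begin{enumerate}
\item[(i)] If $w$ has a pinch, then it equals in $G_k$ a word of length at most $3\ell(w)$ with fewer letters $b_k^{\pm 1}$.
\item[(ii)] If neither word has a pinch and $\ell_k(w)>0$, then as words $w = vb_k^{\epsilon}x$ and $w' = v'b_k^{\epsilon}x'$, where $\epsilon = \pm 1$ and $\ell_k(v)=\ell_k(v')=0$. Moreover, $v \in v'\langle s \rangle$ if $\epsilon=1$, and $v \in v'\langle c_{k-1} \rangle$ if $\epsilon=-1$.
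\item[(iii)] If $w$ has no pinch, then $\ell_k(w) \leq \ell_k(w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the middle $v$ of the pinch equals $s^m$ or $c_{k-1}^m$, where $\abs{m} = \abs{\chi(v)} \leq \ell(v)$. By \eqref{pass}, we can replace the pinch by $c_{k-1}^m$ or $s^m$, respectively.

For (ii), Britton's Lemma gives $w \notin G_{k-1}$, so $\ell_k(w')>0$. It also gives a pinch in $(w')^{-1}w$. This pinch must straddle the two factors, which is the assertion.

For (iii), induct on $\ell_k(w)$, the case $\ell_k(w)=0$ being trivial. By (i) we may assume that $w'$ has no pinch. Then (ii) and \eqref{pass} show that $x$ equals $y^mx'$ in $G_k$ for some $y \in \{s, c_{k-1}\}$ and $m \in \Z$. So $\ell_k(x) \leq \ell_k(x')$ by induction.
\end{proof}

\section{\texorpdfstring{Freeness of the subgroups $H_k$}{Freeness of the subgroups Hk}} \label{freeness}

We need to know how the powers of $c_k$ lie in relation to the cosets $H_ks^r$. We begin with the positive powers, which are the source of Ackermann's functions.

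\begin{lemma} \label{battle}
For all $k,m \geq 1$, there are a positive word $u$ on $b_1, \ldots, b_k$ and an integer $r \geq A_k(m)$ such that $c_k^m = us^r$ in $G_k$.
\end{lemma}

\begin{proof}
Induct on $k$, and for each $k$ on $m$. The case $k=1$ is \eqref{base}. For $k \geq 2$ we have $c_k^{m-1} = u's^q$ with $u'$ positive, $q \geq 0$, and $q+1 \geq A_k(m-1)$. (When $m=1$, take $u'$ empty and $q=0$; otherwise use the induction on $m$.) The induction on $k$ gives $c_{k-1}^{q+1} = u''s^{q'}$ with $u''$ positive and
$$q' \ \geq \ A_{k-1}(q+1) \ \geq \ A_{k-1}(A_k(m-1)) \ = \ A_k(m).$$
So, by \eqref{pass},
\[ c_k^m \ = \ u's^{q+1}b_ks \ = \ u'b_kc_{k-1}^{q+1}s \ = \ (u'b_ku'')\,s^{q'+1}. \qedhere \]
\end{proof}

For example, $c_2^2 = b_2b_1b_2b_1^4\,s^9$, and the subscripts on the right are those of the letters Hercules deletes in \eqref{game}.

Part (i) of the next proposition implies that $b_1, \ldots, b_k$ is a free basis for $H_k$. Part (ii) drives the induction, and part (iii) deals with the negative powers of $c_k$.

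\begin{prop} \label{free}
Suppose $k \geq 1$, and $u$ is a reduced word on $b_1, \ldots, b_k$, and $m,r \in \Z$.
\begin{enumerate}
\item[(i)] If $u$ represents an element of $\langle s \rangle$, then $u$ is empty.
\item[(ii)] If $c_k^m \in H_ks^r$, then $\abs{r} \geq 2\abs{m}$.
\item[(iii)] If $k \geq 2$ and $m \leq 0$, then the word $uc_k^m$ has no pinch.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=1$, both (i) and (ii) follow from \eqref{base} and the fact that $G_1$ is free abelian on $s$ and $b_1$. Suppose $k \geq 2$ and that (i) and (ii) hold for $k-1$.

We start with (iii). In
$$uc_k^m \ = \ u\,(s^{-1}b_k^{-1}s^{-1})^{\abs{m}},$$
all the stable letters after $u$ have the same sign. So a pinch either lies within $u$, or runs from the last stable letter of $u$ to the first one after $u$. It therefore supplies a reduced word $v$ on $b_1, \ldots, b_{k-1}$ such that one of the following holds:
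\begin{enumerate}
\item[(a)] $v$ is non--empty and $v \in \langle s \rangle$;
\item[(b)] $v$ is non--empty and $v = c_{k-1}^j$ for some $j \in \Z$;
\item[(c)] $vs^{-1} = c_{k-1}^j$ for some $j \in \Z$.
\end{enumerate}
In cases (b) and (c), statement (ii) for $k-1$ gives $2\abs{j} \leq 1$. So $j=0$, and $v$ represents $1$ or $s$, respectively. In every case, then, $v$ is non--empty and represents an element of $\langle s \rangle$, contrary to (i) for $k-1$.

For (i), the case $m=0$ of (iii) says that $u$ has no pinch. If $u \in \langle s \rangle$, then $\ell_k(u)=0$ by Britton's Lemma, and so $u$ is empty by (i) for $k-1$.

For (ii), we may assume $m \neq 0$. If $m<0$, then (iii) and Britton's Lemma show that $H_kc_k^m$ is disjoint from $G_{k-1}$, so $c_k^m \notin H_ks^r$. If $m>0$, then $r$ is the integer of Lemma~\ref{battle}, because $H_k \cap \langle s \rangle$ is trivial by (i). So $r \geq A_k(m) \geq 2m$.
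\end{proof}

\section{\texorpdfstring{A lower bound on the distortion of $H_k$ in $G_k$}{A lower bound on the distortion of Hk in Gk}} \label{lower}

As $\Dist^{G_1}_{H_1}(n)=n$, only $k \geq 2$ needs attention.

\begin{prop} \label{lower bound}
If $k \geq 2$ and $n \geq 1$, then $\Dist^{G_k}_{H_k}(6n+3) \geq A_k(n)$.
\end{prop}

\begin{proof}
Write $c_k^n = us^r$ as in Lemma~\ref{battle}, so that $r \geq A_k(n) \geq 2n$. Applying $\chi$ gives $\ell(u) = r-n \geq r/2$. Since $b_1$ commutes with $c_1$, the element $b_2b_1b_2^{-1}$ commutes with $b_2c_1b_2^{-1} = s$. Therefore
$$c_k^n \ b_2b_1b_2^{-1} \ c_k^{-n} \ = \ u \ b_2b_1b_2^{-1} \ u^{-1}.$$
There are $6n+3$ letters on the left. Because $u$ is positive, the right side is a reduced word on the free basis of $H_k$, and its length is $2\ell(u)+3 > r \geq A_k(n)$.
\end{proof}

\section{\texorpdfstring{An upper bound on the distortion of $H_k$ in $G_k$}{An upper bound on the distortion of Hk in Gk}} \label{upper}

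Let $\Lambda_k := H_k\langle s \rangle$. By Proposition~\ref{free}(i), each $g \in \Lambda_k$ equals $us^r$ for a unique reduced word $u$ on $b_1, \ldots, b_k$ and a unique $r \in \Z$. Put
$$\norm{g} \ := \ \ell(u) + \abs{r}.$$
If $h \in H_k$, then $hg \in \Lambda_k$ and $\norm{hg} \leq \norm{h} + \norm{g}$. For $k \geq 2$, the word $us^r$ has no pinch, by Proposition~\ref{free}(iii). So Britton's Lemma gives
\begin{equation} \label{intersection}
\Lambda_k \cap G_{k-1} \ = \ \Lambda_{k-1},
\end{equation}
and on this set the two meanings of $\norm{\cdot}$ agree. Define $D_k(n)$ to be the maximum of $\norm{g}$ over all $g \in \Lambda_k$ that are represented by words of length at most $n$ on $s, b_1, \ldots, b_k$. Then $D_k$ is non--decreasing and $\Dist^{G_k}_{H_k} \leq D_k$. Taking $g=s^n$ shows that $D_k(n) \geq n$, and equality holds when $k=1$.

The upper bound rests on the following inequality.

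\begin{prop} \label{recursion}
Suppose $k \geq 2$, and let $E(n) := 4D_{k-1}(n)$. Then $D_k(n) \leq E^{(2n+1)}(n)$ for all $n \geq 0$.
\end{prop}

\begin{cor} \label{upper bound}
For all $k \geq 1$ and $n \geq 0$, we have $\Dist^{G_k}_{H_k}(n) \leq D_k(n) \leq A_k(25n)$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{upper bound}]
This is clear if $k=1$ or $n=0$. Otherwise we induct on $k$, using Lemma~\ref{A facts}. Since $A_{k-1}$ at least doubles its argument, and $4=2^2$ and $25 \leq 2^5$, we have
$$E(x) \ \leq \ 4A_{k-1}(25x) \ \leq \ A_{k-1}^{(8)}(x)$$
for all $x \geq 0$. So Proposition~\ref{recursion} gives
\[ D_k(n) \ \leq \ A_{k-1}^{(16n+8)}(n) \ \leq \ A_{k-1}^{(16n+8)}(A_k(n)) \ = \ A_k(17n+8) \ \leq \ A_k(25n). \qedhere \]
\end{proof}

To prove Proposition~\ref{recursion} we will push powers of $s$ or $c_{k-1}$ across stable letters by means of \eqref{pass}. The next lemma will bound their exponents.

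\begin{lemma} \label{exponent}
Suppose $k \geq 1$, $h \in H_k$, $z \in \{s, c_k\}$ and $m \in \Z$. If $hz^m$ is represented by a word of length at most $n$ on $s, b_1, \ldots, b_k$, then $\abs{m} \leq D_k(n)$.
\end{lemma}

\begin{proof}
Suppose first that $z=c_k$, $k \geq 2$ and $m<0$. Express $h$ as a reduced word $u$ on $b_1, \ldots, b_k$. Then $uc_k^m$ has no pinch, by Proposition~\ref{free}(iii), and so Lemma~\ref{Britton}(iii) gives $\abs{m} \leq \ell_k(uc_k^m) \leq n \leq D_k(n)$.

In all other cases $z^m \in H_ks^r$ for some $r$ with $\abs{r} \geq \abs{m}$: this is trivial if $z=s$ or $m=0$, and otherwise follows from \eqref{base} or Lemma~\ref{battle}. So $hz^m \in H_ks^r$, and $\abs{m} \leq \abs{r} \leq \norm{hz^m} \leq D_k(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{recursion}]
Note that $E$ is non--decreasing and $E(n) \geq 4n$. We claim that for all $n,p \geq 0$, if $g \in \Lambda_k$ is represented by a word $w$ with $\ell(w) \leq n$ and $\ell_k(w) \leq p$, then
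$$\norm{g} \ \leq \ E^{(2p+1)}(n).$$
The proposition is the case $p=n$. We induct on $p$, for all $n$ simultaneously; the first of the three cases below includes $p=0$.

\textit{Case: $\ell_k(w)=0$.} Here $g \in \Lambda_{k-1}$ by \eqref{intersection}, and so $\norm{g} \leq D_{k-1}(n) \leq E^{(2p+1)}(n)$.

\textit{Case: $w$ has a pinch.} Lemma~\ref{Britton}(i) and the induction hypothesis give $\norm{g} \leq E^{(2p-1)}(3n) \leq E^{(2p+1)}(n)$.

\textit{Case: $\ell_k(w)>0$ and $w$ has no pinch.} Apply Lemma~\ref{Britton}(ii) to $w$ and the word $us^r$ that defines $\norm{g}$. We find that $w = vb_k^{\epsilon}x$, where $\ell_k(v)=0$ and
$$v \ = \ hz^m \ \text{ in } G_{k-1}$$
for some $h \in H_{k-1}$ and $m \in \Z$. Here $z=s$ if $\epsilon=1$, and $z=c_{k-1}$ if $\epsilon=-1$. Let $y$ be the other one of $s$ and $c_{k-1}$. By \eqref{pass},
$$g \ = \ hz^mb_k^{\epsilon}x \ = \ (hb_k^{\epsilon})\,(y^mx).$$

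Lemma~\ref{exponent}, applied in $G_{k-1}$, gives $\abs{m} \leq D_{k-1}(n)$. So the words $vz^{-m}$ and $y^mx$ each have length at most $n + 3\abs{m} \leq E(n)$. The first is a word on $s, b_1, \ldots, b_{k-1}$ representing $h$. Hence, as $n \geq 1$,
$$\norm{hb_k^{\epsilon}} \ \leq \ D_{k-1}(E(n)) + 1 \ \leq \ E^{(2)}(n).$$
The second represents $(hb_k^{\epsilon})^{-1}g \in \Lambda_k$ and has at most $p-1$ letters $b_k^{\pm 1}$, so the induction hypothesis applies to it. Altogether,
\[ \norm{g} \ \leq \ E^{(2)}(n) + E^{(2p-1)}(E(n)) \ \leq \ 2E^{(2p)}(n) \ \leq \ E^{(2p+1)}(n). \qedhere \]
\end{proof}

Proposition~\ref{lower bound} and Corollary~\ref{upper bound} give \eqref{explicit}, and so $\Dist^{G_k}_{H_k} \simeq A_k$. With Proposition~\ref{free}(i) and Section~\ref{the groups}, this proves Theorem~\ref{main}.

\end{document}
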